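\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{\Bbbk}
\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\uno}{{\bf 1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\idd}{\mathbf{id}\,}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ver}[2]{\left\{\begin{smallmatrix}#1\\#2\end{smallmatrix}\right\}}
\newcommand{\grid}[4]{\begin{array}{c|c}#1&#2\\ \hline #3&#4\end{array}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Bisections and quantum groupoids}
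\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Natale showed that a finite vacant double groupoid with a
compatible pair of 2-cocycles determines an involutory weak Hopf algebra, which
is semisimple in characteristic zero. We give a short proof from the
definitions, over any field. The convolution algebra is itself a twisted
groupoid algebra, and vacancy makes the identity map the sum of the arrows of a
bisection. The antipode is the sum of their inverses.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a finite group is the product of two subgroups $F$ and $G$ with
trivial intersection. The relations $xg=fy$, with $x,y\in G$ and $f,g\in F$, can
be drawn as squares, and such squares can be glued in two directions. Vertical
gluing gives a multiplication on their linear span, and horizontal gluing gives,
by duality, a comultiplication. The result is a Hopf algebra, and it remains one
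when the two operations are twisted by compatible 2-cocycles. This construction
goes back to Kac \cite{K}; see also Takeuchi \cite{T} and Majid \cite{Mj}.

\medbreak
These squares form a double groupoid with a single point. It is \emph{vacant} in
the sense of Mackenzie \cite{Mk}: two edges meeting at a corner belong to exactly
one box. Andruskiewitsch and Natale \cite{AN1} proved that, for any finite vacant
double groupoid, the same recipe yields a weak Hopf algebra, with or without
cocycles. They also showed that it is involutory, and that it is semisimple and
cosemisimple in characteristic zero
\cite[Theorems 3.1 and 3.7, Proposition 3.9]{AN1}.

Their proof translates each axiom into a statement about configurations of
boxes, and analyzes these configurations in turn. The cocycles are inserted in a
second pass, and semisimplicity is deduced from a general theorem of Nikshych
\cite[Corollary 6.5]{N}. The extension to non-vacant double groupoids in
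\cite{AN2} uses the same configuration lemmas, while \cite{AA, AM, MN} take the
construction from \cite{AN1}. Over $\mathbb C$, Vallin \cite{V} approached these
examples through the general theory of multiplicative partial isometries.

\medbreak
The purpose of this note is to prove the theorem of Andruskiewitsch and Natale,
in full, without that analysis. Let $H$ be the span of the boxes. The antipode
axioms are equations in the convolution algebra $\End H$, and we solve them
there. This algebra is a twisted groupoid algebra: its arrows are pairs of
boxes, composed horizontally in the first coordinate and vertically in the
second. The identity map of $H$ is the sum of the diagonal arrows $(A,A)$. The
source of $(A,A)$ consists of the left and top sides of $A$, and its target of
the right and bottom sides. By vacancy, no two diagonal arrows share a source or
a target. Hence $\id_H$ behaves like a partial permutation matrix, and can be
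inverted term by term. This gives the three antipode axioms together, and it
produces the formula for the antipode, cocycle factors included. The unit axiom
reduces to a product of orthogonal idempotents, the counit axiom is its dual,
and semisimplicity is Maschke's theorem.

\medbreak
Two ideas behind this argument come from operator algebras. One is that
bisections give partial isometries in a groupoid algebra \cite{R}. The other is
that the canonical element of $H^*\otimes H$ is a unitary, or a partial isometry,
whose adjoint encodes the antipode \cite{BS, BSz}. In this respect the closest
earlier work is \cite{V}. We need no involution, pentagon equation or
reconstruction theorem. The short arguments that we keep from \cite{AN1} are
proved again here and are identified in Subsection \ref{conclusion}.

\medbreak
Section \ref{gpds} contains the definitions and two standard facts about twisted
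groupoid algebras. Section \ref{vacant} contains the one lemma on vacancy that
we use. The theorem is proved in Section \ref{wha}. Throughout, $\ku$ is an
arbitrary field, groupoids are finite, and arrows are composed from left to
right.

\section{Groupoids and double groupoids}\label{gpds}

\subsection{Twisted groupoid algebras}

\

Let $\G$ be a groupoid with source $s$ and target $e$, and let $\G(o)$ denote the
group of arrows from an object $o$ to itself. A \emph{normalized 2-cocycle} on
$\G$ is a $\ku^\times$-valued function $c$ on composable pairs that equals $1$
when either argument is an identity and satisfies
$$c(\alpha,\beta)\,c(\alpha\beta,\gamma)=c(\beta,\gamma)\,c(\alpha,\beta\gamma).$$
These conditions make the span $\ku_c\G$ of the arrows an associative algebra,
with $\alpha\cdot\beta=c(\alpha,\beta)\,\alpha\beta$ if $e(\alpha)=s(\beta)$ and
$\alpha\cdot\beta=0$ otherwise. The identity arrows are orthogonal idempotents
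whose sum is the unit.

The cocycle identity for $(\alpha,\alpha^{-1},\alpha)$ reads
\begin{equation}\label{sym}
c(\alpha,\alpha^{-1})=c(\alpha^{-1},\alpha).
\end{equation}
Hence the element $\alpha^\dagger:=c(\alpha^{-1},\alpha)^{-1}\alpha^{-1}$
satisfies $\alpha\cdot\alpha^\dagger=\id_{s(\alpha)}$ and
$\alpha^\dagger\cdot\alpha=\id_{e(\alpha)}$.

A (local) \emph{bisection} is a set of arrows on which both $s$ and $e$ are
injective.

\begin{lemma}\label{bisection}
Let $U$ be a bisection. Put $u=\sum_{\alpha\in U}\alpha$ and
$u^\dagger=\sum_{\alpha\in U}\alpha^\dagger$. Then
$$u\cdot u^\dagger=\sum_{o\in s(U)}\id_o,\qquad
u^\dagger\cdot u=\sum_{o\in e(U)}\id_o,\qquad
u^\dagger\cdot u\cdot u^\dagger=u^\dagger.$$
\end{lemma}

\begin{proof}
Distinct $\alpha,\beta\in U$ have distinct targets and distinct sources, so
$\alpha\cdot\beta^\dagger=0=\beta^\dagger\cdot\alpha$. Thus all cross terms
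vanish.
\end{proof}

The next lemma is Maschke's theorem, with its classical proof by traces.

\begin{lemma}\label{maschke}
If $|\G(o)|\neq0$ in $\ku$ for every object $o$, then $\ku_c\G$ is semisimple.
\end{lemma}

\begin{proof}
Suppose that an element $a$ of the radical has a coefficient $\lambda\neq0$ at an
arrow $\alpha$, and let $o=s(\alpha)$. Then $\id_o\cdot a\cdot\alpha^\dagger$ is
a nilpotent element of $\ku_c\G(o)$ with coefficient $\lambda$ at $\id_o$. But
left multiplication by it on $\ku_c\G(o)$ has trace $\lambda|\G(o)|\neq0$, a
contradiction.
\end{proof}

\subsection{Double groupoids}

\

We follow the notation of \cite{AN1}. A \emph{double groupoid} $\T$ has sets
$\Pc$ of points, $\Hc$ of horizontal edges, $\Vc$ of vertical edges and $\B$ of
boxes, which form four groupoids
$$l,r:\Hc\rightrightarrows\Pc,\qquad t,b:\Vc\rightrightarrows\Pc,\qquad
l,r:\B\rightrightarrows\Vc,\qquad t,b:\B\rightrightarrows\Hc.$$
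In each case the source is listed first; the letters stand for left, right, top
and bottom. The third groupoid is the \emph{horizontal} groupoid $\B_h$, with
composition $AB$, inverses $A^h$ and identities $\idd g$, $g\in\Vc$. The fourth
is the \emph{vertical} groupoid $\B_v$, with composition $\ver AB$, inverses
$A^v$ and identities $\idd x$, $x\in\Hc$. We call $\grid ABCD$ a \emph{grid} if
both rows and both columns are composable. The axioms are as follows.

\begin{itemize}
\item The sides of a box meet at its vertices: $lt=tl$, $rt=tr$, $lb=bl$ and
$rb=br$.
\item The maps $t,b:\B_h\to\Hc$, $\mathbf{id}:\Hc\to\B_h$, $l,r:\B_v\to\Vc$ and
$\mathbf{id}:\Vc\to\B_v$ are functors, given on objects by the maps of the same
names.
\item Every grid satisfies the \emph{interchange law}
$\ver{AB}{CD}=\ver AC\ver BD$.
\end{itemize}

We put $A^{-1}:=(A^h)^v$. Exchanging the two directions turns $\T$ into another
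double groupoid with the same boxes, its \emph{transpose} $\T^t$.

\section{Vacant double groupoids}\label{vacant}

\begin{definition}[\cite{Mk}]
A double groupoid is \emph{vacant} if every pair $x\in\Hc$, $g\in\Vc$ with
$r(x)=t(g)$ is the top and right side of exactly one box.
\end{definition}

\begin{lemma}\label{corner}
Let $\T$ be vacant.

(a) At each of the four corners, a horizontal and a vertical edge that meet there
are the corresponding sides of exactly one box. In particular, $\T^t$ is vacant.

(b) Let $A\in\B$. Each factorization $t(A)=xy$ lifts to exactly one factorization
$A=XY$ with $t(X)=x$ and $t(Y)=y$.
\end{lemma}

\begin{proof}
(a) The bijection $A\mapsto A^h$ exchanges the left and right sides and inverts
the other two. The bijection $A\mapsto A^v$ exchanges the top and bottom and
inverts the other two. They carry the defining condition to the remaining
corners.

(b) Necessarily $X$ is the box with top $x$ and left side $l(A)$, which exists
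and is unique by (a), and $Y=X^hA$. This $Y$ has top $x^{-1}t(A)=y$.
\end{proof}

\section{The weak Hopf algebra of a vacant double groupoid}\label{wha}

\subsection{Weak Hopf algebras}

\

Let $H$ be an algebra with multiplication $m$, and a coalgebra with
comultiplication $\Delta$ and counit $\varepsilon$. Then $\End H$ is an algebra
under the convolution $f*f'=m(f\otimes f')\Delta$. Put
$$\varepsilon_t(a)=(\varepsilon\otimes\id)\big(\Delta(1)(a\otimes1)\big),\qquad
\varepsilon_s(a)=(\id\otimes\varepsilon)\big((1\otimes a)\Delta(1)\big).$$
One calls $H$ a \emph{weak Hopf algebra}, or \emph{quantum groupoid}, with
antipode $\Ss\in\End H$ \cite{BNS} if, for all $a,b,c\in H$,
\begin{gather}
\label{mult}\Delta(ab)=\Delta(a)\Delta(b),\\
\label{unit}(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))
=(1\otimes\Delta(1))(\Delta(1)\otimes1),\\
\label{counit}\varepsilon(abc)=\varepsilon(ab_1)\varepsilon(b_2c)
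=\varepsilon(ab_2)\varepsilon(b_1c),\\
\label{antipode}\id_H*\,\Ss=\varepsilon_t,\qquad \Ss*\id_H=\varepsilon_s,\qquad
\Ss*\id_H*\,\Ss=\Ss.
\end{gather}
The images of $\varepsilon_s$ and $\varepsilon_t$ are the \emph{source} and
\emph{target subalgebras}. The antipode is unique: if $\Ss'$ is another one, then
$\Ss'=\Ss'*\varepsilon_t=\Ss'*\id_H*\,\Ss=\varepsilon_s*\Ss=\Ss$. When $H$ is
finite dimensional, \eqref{counit} is the identity \eqref{unit} for $H^*$,
evaluated at $a\otimes b\otimes c$.

\subsection{The construction with cocycles}

\

\begin{definition}[\cite{AN1}]
A \emph{normalized 2-cocycle} on a double groupoid $\T$ is a pair of normalized
2-cocycles, $\sigma$ on $\B_v$ and $\tau$ on $\B_h$, such that every grid
$\grid ABCD$ satisfies
\begin{equation}\label{compat}
\tau(A,B)\,\tau(C,D)\,\sigma(A,C)\,\sigma(B,D)
=\sigma(AB,CD)\,\tau\big(\ver AC,\ver BD\big).
\end{equation}
\end{definition}

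Given such a pair, let $H=\ku^\tau_\sigma\T$ be the algebra $\ku_\sigma\B_v$,
equipped with the coalgebra structure dual to the algebra $\ku_\tau\B_h$. Thus
$$A\cdot B=\begin{cases}\sigma(A,B)\ver AB&\text{if }b(A)=t(B),\\
0&\text{otherwise,}\end{cases}
\qquad\quad \Delta(A)=\sum_{XY=A}\tau(X,Y)\,X\otimes Y.$$
The unit is $\sum_{x\in\Hc}\idd x$. The counit is $1$ on the boxes $\idd g$,
$g\in\Vc$, and $0$ on all other boxes. For $P\in\Pc$ put
$${}_P\uno=\sum_{x\in\Hc,\ l(x)=P}\idd x,\qquad
\uno_P=\sum_{x\in\Hc,\ r(x)=P}\idd x.$$

The following is \cite[Theorem 3.7]{AN1}; the case $\sigma=\tau=1$ of part (i) is
\cite[Theorem 3.1]{AN1}.

\begin{theorem}\label{main}
Let $(\sigma,\tau)$ be a normalized 2-cocycle on a finite vacant double groupoid
$\T$.

(i) $H=\ku^\tau_\sigma\T$ is a weak Hopf algebra with antipode
\begin{equation}\label{formula}
\Ss(A)=\tau(A,A^h)^{-1}\,\sigma(A^{-1},A^h)^{-1}\,A^{-1}.
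\end{equation}
Its source and target subalgebras are commutative, with bases
$(\uno_P)_{P\in\Pc}$ and $({}_P\uno)_{P\in\Pc}$ respectively.

(ii) Let $(\nu,\eta)$ be a second normalized 2-cocycle and let
$\psi:\B\to\ku^\times$. The map $A\mapsto\psi(A)A$ is an isomorphism of weak Hopf
algebras $\ku^\tau_\sigma\T\to\ku^\eta_\nu\T$ if and only if
$$\psi\big(\ver AB\big)\sigma(A,B)=\psi(A)\psi(B)\nu(A,B),\qquad
\psi(CD)\eta(C,D)=\psi(C)\psi(D)\tau(C,D)$$
whenever the compositions are defined.
\end{theorem}

\begin{proof}
(i) \emph{Step 1. Multiplicativity.} Let $A,B\in\B$, and let $\Gamma$ be the set
of grids $\grid XYZW$ with $XY=A$ and $ZW=B$. These grids index the nonzero terms
of $\Delta(A)\cdot\Delta(B)$. If $b(A)\neq t(B)$, then $\Gamma$ is empty and
$A\cdot B=0$. Otherwise \eqref{compat} gives
$$\Delta(A)\cdot\Delta(B)=\sigma(A,B)\sum_{\Gamma}
\tau\big(\ver XZ,\ver YW\big)\,\ver XZ\otimes\ver YW .$$
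By Lemma \ref{corner}(b), applied first to $A$ and then to $B$, the top edges
$(t(X),t(Y))$ identify $\Gamma$ with the set of factorizations of $t(A)$. By the
same lemma, the top edges identify the horizontal factorizations of $\ver AB$
with that same set. Composing the columns of a grid gives such a factorization,
by the interchange law, and preserves the top edges; so it is a bijection. Hence
the sum is $\Delta\big(\ver AB\big)$, and \eqref{mult} holds.

\medbreak
\emph{Step 2. Unit and counit.} Let $x,y\in\Hc$ be composable. For the grid with
both rows equal to $(\idd x,\idd y)$, condition \eqref{compat} says that
$\tau(\idd x,\idd y)$ equals its own square. So
\begin{equation}\label{trivial}
\tau(\idd x,\idd y)=1.
\end{equation}
The unique lift of a factorization $z=xy$ to the box $\idd z$ is
$(\idd x)(\idd y)$. Therefore
\begin{equation}\label{deltaid}
\Delta(\idd z)=\sum_{xy=z}\idd x\otimes\idd y,\qquad
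\Delta(1)=\sum_{r(x)=l(y)}\idd x\otimes\idd y.
\end{equation}
Since the $\idd x$ are orthogonal idempotents, each of the three expressions in
\eqref{unit} is the sum of $\idd x\otimes\idd y\otimes\idd z$ over all composable
triples in $\Hc$.

In the dual basis, $H^*$ is $\ku^\sigma_\tau\T^t$. The hypotheses hold for it too,
because $\T^t$ is vacant and \eqref{compat} is unchanged when the two directions
and the two cocycles are exchanged. So $H^*$ satisfies \eqref{unit}; that is, $H$
satisfies \eqref{counit}.

\medbreak
\emph{Step 3. The antipode.} Let $E_{A,B}\in\End H$ send $A$ to $B$ and all other
boxes to $0$. By the definition of convolution,
$$E_{A,B}*E_{C,D}=\tau(A,C)\,\sigma(B,D)\,E_{AC,\,\ver BD}$$
if both compositions exist, and the product is $0$ otherwise. Thus $(\End H,*)$
is a twisted algebra of the groupoid $\B_h\times\B_v$. The objects of this
groupoid are the pairs $(g,x)\in\Vc\times\Hc$, with identities
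$\id_{(g,x)}=E_{\idd g,\,\idd x}$.

From \eqref{deltaid} we get $\varepsilon_t(A)=\varepsilon(A)\,{}_{rt(A)}\uno$ and
$\varepsilon_s(A)=\varepsilon(A)\,\uno_{lb(A)}$. So these maps send $\idd g$ to
${}_{t(g)}\uno$ and to $\uno_{b(g)}$ respectively, and vanish on all other boxes.
The ${}_P\uno$ are nonzero orthogonal idempotents, as are the $\uno_P$, so this
proves the claim about the subalgebras. It also says that
$$\varepsilon_t=\sum_{t(g)=l(x)}\id_{(g,x)},\qquad
\varepsilon_s=\sum_{b(g)=r(x)}\id_{(g,x)}.$$

Now $\id_H=\sum_B E_{B,B}$ is the sum over the diagonal of $\B_h\times\B_v$. The
arrow $(B,B)$ goes from $(l(B),t(B))$ to $(r(B),b(B))$. By Lemma \ref{corner}(a),
the diagonal is a bisection, its sources are all the pairs with $t(g)=l(x)$, and
its targets are all the pairs with $b(g)=r(x)$. The three identities of Lemma
\ref{bisection} are therefore exactly the axioms \eqref{antipode} for
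$$\Ss:=\sum_B E_{B,B}^{\,\dagger}
=\sum_B\tau(B^h,B)^{-1}\,\sigma(B^v,B)^{-1}\,E_{B^h,B^v}.$$
Only $B=A^h$ contributes to $\Ss(A)$, and this gives \eqref{formula}.

\medbreak
(ii) Comparing coefficients shows that the first condition means that the map
preserves multiplication, and the second that it preserves comultiplication. A
linear bijection preserving both also preserves the unit, the counit and the
antipode, since these are unique.
\end{proof}

\subsection{Involutivity and semisimplicity}

\

The next statement contains \cite[Proposition 3.9]{AN1}.

\begin{prop}\label{ss}
Let $H$ be as in Theorem \ref{main}.

(i) $\Ss^2=\id_H$.

(ii) $H$ is semisimple if $|\Vc(P)|\neq0$ in $\ku$ for all $P\in\Pc$, and
cosemisimple if $|\Hc(P)|\neq0$ in $\ku$ for all $P\in\Pc$. In particular, it is
both if $\ku$ has characteristic $0$.
\end{prop}

\begin{proof}
(i) Let $x=t(A)$ and $g=l(A)$. Since $l(A^{-1})=r(A)^{-1}=r(A^v)$, we have a grid
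$\grid{A}{A^h}{A^v}{A^{-1}}$. Its columns compose to $\idd x$ and $\idd x^{-1}$,
whose product is a vertical identity. Its top row composes to $\idd g$, so by the
interchange law its bottom row composes to $\idd g^{-1}$. Hence
$(A^{-1})^h=A^v$ and $(A^{-1})^{-1}=A$. By \eqref{formula} and \eqref{sym},
$\Ss^2(A)=\lambda^{-1}A$, where
$$\lambda=\tau(A,A^h)\,\tau(A^v,A^{-1})\,\sigma(A,A^v)\,\sigma(A^h,A^{-1}).$$
By \eqref{compat},
$\lambda=\sigma(\idd g,\idd g^{-1})\,\tau(\idd x,\idd x^{-1})$. This is $1$, by
\eqref{trivial} for $\T^t$ and for $\T$.

(ii) By Lemma \ref{corner}(a), the homomorphism $l:\B_v(x)\to\Vc(l(x))$ is
injective, so $|\B_v(x)|$ divides $|\Vc(l(x))|$. Apply Lemma \ref{maschke} to
$\ku_\sigma\B_v$. The second assertion is the first one for
$H^*=\ku^\sigma_\tau\T^t$.
\end{proof}

\subsection{Conclusion}\label{conclusion}

\

The parts of the argument that come from \cite{AN1} are these. Lemma
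\ref{corner} is a form of Proposition 2.2 there, and Step 1 rests on the same
bijection as the original proof of multiplicativity. The duality between $\T$
and $\T^t$ is Proposition 3.11 there, and the grid used for $\Ss^2$ is the one in
the proof of Proposition 3.9.

The simplification concerns the remaining axioms and semisimplicity. Step 2
replaces the analysis of $2\times3$ and $3\times2$ arrays in
\cite[Lemmas 1.9 and 1.10]{AN1}. Step 3 replaces the $3\times3$ arrays and the
enumerations of \cite[Lemmas 1.11 and 2.4, Proposition 2.5]{AN1}, together with
the separate verification of the antipode axioms in the presence of cocycles.
Lemma \ref{maschke} replaces the appeal to \cite{N}.

\end{document}
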